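\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\W{{\mathcal W}}
\def\cK{{\mathcal K}}
\def\cG{{\mathcal G}}
\def\cB{{\mathcal B}}
\def\cZ{{\mathcal Z}}
\def\eps{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title[Kummer and beta laws through an RSK correspondence]{Kummer and beta laws through a Matsumoto--Yor theorem and an RSK correspondence for the beta polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Matsumoto--Yor independence property comes from a theorem on Brownian motion, and this theorem is the rank one case of the Markov property of the geometric Robinson--Schensted--Knuth (RSK) correspondence. Piliszek and Weso{\l}owski asked whether the parallel property of Kummer and gamma laws, and its version on trees, also comes from a stochastic process. We show that it does, and that the parallel extends to every rank. In rank one we find a functional of a gamma process and a beta process which is Markov and leaves a Kummer conditional law. In general rank we construct an RSK correspondence for the beta polymer. Its entries are ratios of non-collision probabilities of random walks in a common environment, and its local moves are M\"obius transformations. In a beta environment the shape is a Markov chain with an explicit kernel, and the conditional law of the remaining entries is a multivariate hypergeometric law. With a gamma input it is a multivariate Kummer law. We also obtain a Cauchy identity and a version in continuous time.
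\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Consider independent positive random variables $X$ and $Y$. For a few special maps and laws the image of $(X,Y)$ has independent components again. The Matsumoto--Yor (MY) property \cite{MY01} says that this is so for $(1/(X+Y),\,1/X-1/(X+Y))$ when $X$ is generalized inverse Gaussian (GIG) and $Y$ is gamma, with matching parameters. Hamza and Vallois \cite{HV16} found that it is so for the map
\begin{equation}\label{HV}
H(x,y)=\left(\frac{y}{1+x},\;x+\frac{xy}{1+x}\right)
\end{equation}
when $X$ is Kummer and $Y$ is gamma. We call this the HV property.

Piliszek and Weso{\l}owski \cite{PW16} showed that the two properties run in parallel. In particular, the MY property on trees \cite{MW04} has a Kummer counterpart. Both properties were later placed in a hierarchy of Yang--Baxter maps, with GIG laws at the bottom, Kummer laws in the middle and generalized beta laws at the top \cite{SU24}. The characterizations are now known at all three levels \cite{LW24,KW25,KLPW25,Gy26}, and so are the tree models \cite{GSW26}.

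One part of the parallel has been missing. The MY property was derived from a theorem on processes \cite{MY00,MY01}, an exponential version of Pitman's $2M-X$ theorem \cite{Pi75}. If $B$ is a Brownian motion with drift, then $Z_t=e^{-B_t}\int_0^te^{2B_s}ds$ is a Markov process, and the law of $e^{B_t}$ given the past of $Z$ is GIG. The tree version has a similar origin \cite{MWW09}. In \cite[Section~5]{PW16} it was asked whether the HV property and its tree version can be embedded in stochastic processes in this way. The discrete-time and matrix versions of the MY theorem in \cite{He24,CD24} stay at the GIG level.

The MY theorem is itself the rank one case of a larger theory. O'Connell \cite{OC12} extended it to $N$ Brownian motions. In discrete time the extension says that the shape in the geometric RSK correspondence \cite{Ki01,NY04} is a Markov chain when the weights are inverse gamma \cite{COSZ14,OSZ14}. This accounts for two of the four basic solvable lattice polymers \cite{CN18}, namely the log-gamma and the strict-weak polymer \cite{OO15}. The other two, the beta polymer \cite{BC17} and the inverse-beta polymer \cite{TL15}, were solved by the Bethe ansatz. Mucciconi and Petrov \cite{MP22} placed the beta polymer at the edge of a Markov dynamics on triangular arrays, whose other entries use additional randomness. We know of no earlier RSK correspondence for it.

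The present paper builds this theory at the Kummer and beta levels. In Section~\ref{sec:2} we prove a MY theorem in which Brownian motion is replaced by a gamma process and a beta process. It embeds the HV property and the tree-Kummer law, for all values of the parameters, and so answers the question of \cite{PW16}.

Our main results are in Sections~\ref{sec:3} and \ref{sec:4}. In Section~\ref{sec:3} we construct the RSK correspondence for the beta polymer (Theorem~\ref{rsk}). As in \cite{OSZ14}, it is a composition of local moves. Here each move rests on the theorem of Menelaus, that is, on the discrete Schwarzian KP equation \cite{KS02}. In Section~\ref{sec:4} we show that the shape is a Markov chain and find the conditional law of the other entries (Theorem~\ref{markov}). We then give a Kummer version, whose rank one case is a discrete form of Section~\ref{sec:2}, and a version in continuous time. Section~\ref{sec:5} contains concluding remarks.

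\section{Kummer and gamma laws through processes with jumps}
\label{sec:2}

The Kummer law $\cK(\alpha,\beta,\gamma)$, the gamma law $\cG(\alpha,\gamma)$ and the beta law $\cB(\alpha,\beta)$ have densities proportional to
$$
\frac{x^{\alpha-1}e^{-\gamma x}}{(1+x)^{\alpha+\beta}},\qquad x^{\alpha-1}e^{-\gamma x},\qquad x^{\alpha-1}(1-x)^{\beta-1},
$$
the first two on $(0,\infty)$ and the last on $(0,1)$. The HV property states that $H$ maps $\cK(\beta,\alpha-\beta,\gamma)\otimes\cG(\alpha,\gamma)$ to $\cK(\alpha,\beta-\alpha,\gamma)\otimes\cG(\beta,\gamma)$. For $a>0$ put
$$
\nu_a(dp)=(1-p)^{a-1}p^{-1}\,dp,\qquad 0<p<1 .
$$

Fix $a,c,\theta_+,\theta_->0$ and let $a(t)=a+(\theta_+-\theta_-)t$. Only times with $a(t)>0$ are considered. Let $\Gamma$ be a gamma process with $\Gamma_t\sim\cG(\theta_+t,c)$. Let $\Pi$ be an independent Poisson process of points $(s,p)$ with intensity $\theta_-\nu_{a(s)}(dp)\,ds$. Define
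\begin{equation}\label{MXZ}
M_t=\prod_{(s,p)\in\Pi,\;s\le t}(1-p),\qquad X_t=\int_{(0,t]}\frac{M_t}{M_s}\,d\Gamma_s,\qquad Z_t=X_t\,\frac{1-M_t}{M_t}.
\end{equation}
For $t>0$ we have $0<M_t<1$ and $X_t>0$ almost surely. Write $\cZ_t=\sigma(Z_s,\,s\le t)$.

One can think of a vessel which is filled by $\Gamma$ and loses the fraction $p$ of its content at each point of $\Pi$. If it holds $Y_0$ at the start, then it holds $Y_t=M_tY_0+X_t$ at time $t$. For $\theta_+=\theta_-$ the process $Y$ is known \cite{FGK20,Wo21}. Our interest is in $Z$.

\begin{theorem}\label{rank1}
The process $Z$ is Markov. For $t>0$ the conditional law of $X_t/Z_t$ given $\cZ_t$ is $\cK\bigl(a(t),\,a-a(t),\,cZ_t\bigr)$.
\end{theorem}

We first relate $\Pi$ to beta laws.

\begin{lemma}\label{approx}
Cut a fixed compact time interval into pieces $(s_{l-1},s_l]$ of length $\eps$, and put $1-\pi_l=M_{s_l}/M_{s_{l-1}}$. The law of $(\pi_l)$ is within total variation $O(\eps)$ of the product of the laws $\cB(\theta_-\eps,\,a(s_{l-1})-\theta_-\eps)$.
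\end{lemma}

\begin{proof}
Let $\psi$ be the digamma function. For $\pi\sim\cB(\vartheta,\alpha-\vartheta)$ and $z>0$,
$$
-\log\E(1-\pi)^z=\int_{\alpha-\vartheta}^{\alpha}\bigl(\psi(x+z)-\psi(x)\bigr)dx=\int_{\alpha-\vartheta}^{\alpha}\int_0^1\bigl(1-(1-p)^z\bigr)\,\nu_x(dp)\,dx .
$$
Hence the $\pi_l$ have exactly the stated laws if, in the intensity of $\Pi$, we replace $a(s)$ by $a(s_{l-1})-\theta_-(s-s_{l-1})$ on the $l$th piece. The measure $|\nu_x-\nu_{x'}|$ has mass $|\psi(x)-\psi(x')|$, so this changes the intensity by a measure of total variation $O(\eps)$.
\end{proof}

The proof of Theorem~\ref{rank1} uses a one-parameter group under which the law of the path is quasi-invariant. Groups of this kind are known for geometric Brownian motion \cite{DMY01} and for the gamma process \cite{TVY01}.

\begin{proof}[Proof of Theorem~\ref{rank1}]
Identify $\xi=(M,X)\in(0,1]\times[0,\infty)$ with the map $y\mapsto My+X$. For $h>0$ put
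$$
\xi^h=\left(\frac{hM}{1+M(h-1)},\;hX\right),\qquad w^{\alpha,\beta}_h(\xi)=\frac{h^{\beta}\,e^{-c(h-1)X}}{(1+M(h-1))^{\alpha}} .
$$
The map $\xi\mapsto\xi^h$ multiplies both $X$ and $M/(1-M)$ by $h$, so it preserves $X(1-M)/M$. We say that a random $\xi$ has \emph{type} $(\alpha,\beta)$ if
\begin{equation}\label{type}
\E\bigl[f(\xi^h)\,w_h^{\alpha,\beta}(\xi)\bigr]=\E f(\xi)\qquad\mbox{for all }h>0,\ f\ge0 .
\end{equation}
If $\beta>\alpha$ and $X\sim\cG(\beta-\alpha,c)$, then $(1,X)$ has type $(\alpha,\beta)$. If $\beta<\alpha$ and $M\sim\cB(\beta,\alpha-\beta)$, then $(M,0)$ has type $(\alpha,\beta)$. Indeed, let $o=X$ in the first case and $o=M/(1-M)$ in the second. Then $w_h^{\alpha,\beta}$ is the ratio of the values at $ho$ and at $o$ of the density of $o$ with respect to $do/o$.

Next let $\xi_l=(M^{(l)},X^{(l)})$, $1\le l\le n$, be independent and of types $(\alpha_{l-1},\alpha_l)$. Put $\eta_l=\xi_l\circ\dots\circ\xi_1$, $h_n=h$ and $h_{l-1}=1+M^{(l)}(h_l-1)$. Direct computation for two factors, followed by induction, gives
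$$
\xi_l^{h_l}\circ\dots\circ\xi_1^{h_1}=\eta_l^{h_l},\qquad \prod_{l=1}^n w_{h_l}^{\alpha_{l-1},\alpha_l}(\xi_l)=w_h^{\alpha_0,\alpha_n}(\eta_n).
$$
The number $h_l$ depends only on $\xi_{l+1},\dots,\xi_n$. So we may apply \eqref{type} to $\xi_1,\xi_2,\dots$ in turn, and we obtain
\begin{equation}\label{glue}
\E\bigl[f(\eta_1^{h_1},\dots,\eta_n^{h_n})\,w_h^{\alpha_0,\alpha_n}(\eta_n)\bigr]=\E f(\eta_1,\dots,\eta_n).
\end{equation}
In particular $\eta_n$ has type $(\alpha_0,\alpha_n)$.

Let $\xi_{s,t}=\bigl(M_t/M_s,\ \int_{(s,t]}(M_t/M_u)\,d\Gamma_u\bigr)$. Cut $(s,t]$ as in Lemma~\ref{approx}, and compose alternately the maps $(1-\pi_l,0)$ and $(1,\Gamma_{s_l}-\Gamma_{s_{l-1}})$. As $\eps\to0$ the result tends to $\xi_{s,t}$, because $M$ is right-continuous. By Lemma~\ref{approx} and \eqref{glue}, its law is within $O(\eps)$ of a law of type $(a(s),a(t))$. If $f$ is continuous with compact support in $[0,1]\times[0,\infty)$, both integrands in \eqref{type} are bounded and continuous. Hence $\xi_{s,t}$ has type $(a(s),a(t))$.

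Now take $0=t_0<\dots<t_n=t$ and apply \eqref{glue} to $\xi_l=\xi_{t_{l-1},t_l}$. The vector $\mathbf Z=(Z_{t_1},\dots,Z_{t_n})$ is unchanged by the transformation, and $X_t$ becomes $hX_t$. Since $M_t=X_t/(X_t+Z_t)$, the weight equals $\rho(hX_t,Z_t)/\rho(X_t,Z_t)$, where
$$
\rho(x,z)=x^{a(t)}(x+z)^{-a}e^{-cx}.
$$
So the law of $(\mathbf Z,X_t)$, divided by $\rho$, is a Radon measure on $(0,\infty)^{n+1}$ which is invariant under dilations of the last coordinate. It is therefore the product of some measure and $dx/x$. Thus the law of $X_t$ given $\mathbf Z$ is proportional to $\rho(x,Z_t)\,dx/x$. The times $t_l$ were arbitrary, so the same holds given $\cZ_t$.

Finally, $(M_t,X_t)$ is a Markov process, and its law given $\cZ_t$ depends only on $t$ and $Z_t$. Hence $Z$ is Markov; compare \cite{RP81}.
\end{proof}

Let $Y_0\sim\cG(a,c)$ be independent of $(\Gamma,\Pi)$. Given $\cZ_t$, the pair $(X_t,Y_0)/Z_t$ has the law $\cK(a(t),a-a(t),cZ_t)\otimes\cG(a,cZ_t)$. Since $1+X_t/Z_t=1/(1-M_t)$,
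\begin{equation}\label{embed}
H\left(\frac{X_t}{Z_t},\frac{Y_0}{Z_t}\right)=\left(\frac{(1-M_t)Y_0}{Z_t},\frac{Y_t}{Z_t}\right).
\end{equation}
So the HV property says that, given $\cZ_t$, the present content of the vessel is independent of the amount of the initial content which has been lost. Any two positive numbers occur as $a$ and $a(t)$.

We turn to trees. Let $\mathcal T$ be a finite tree with positive vertex weights $a_i$ and positive edge weights $q_{ij}$. The tree-Kummer law has on the positive orthant a density proportional to
\begin{equation}\label{TK}
\prod_i s_i^{a_i-1}\exp\Bigl(-c\sum_{\mathcal S}\ \prod_{i\in\mathcal S}s_i\prod_{\{i,j\}\in E(\mathcal S)}q_{ij}\Bigr),
\end{equation}
where $\mathcal S$ runs over the non-empty subtrees. For a root $r$, a bijection $\Phi_r(\mathbf s)=(s_{i,(r)})$ of the orthant is defined by $s_{i,(r)}=s_i\prod_j(1+q_{ij}s_{j,(r)})$, with $j$ running over the children of $i$. By \cite[Theorem~2]{PW16}, $\mathbf S$ has the law \eqref{TK} if and only if the $S_{i,(r)}$ are independent, $S_{r,(r)}\sim\cG(a_r,c)$, and $q_{ij}S_{j,(r)}\sim\cK(a_j,a_i-a_j,c/q_{ij})$ whenever $j$ is a child of $i$.

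Fix $r$. Along each edge from a parent $i$ to a child $j$, run for one unit of time an independent process \eqref{MXZ} with $a(0)=a_i$ and $a(1)=a_j$. Call its final values $M_j,X_j,Z_j$. Take an independent $X_r=Y_r\sim\cG(a_r,c)$, and put
$$
Y_j=M_jY_i+X_j,\qquad S_i=X_i\prod_{j\text{ child of }i}(1-M_j).
$$

\begin{corollary}
Given the paths of $Z$ on all edges, $\mathbf S$ has the tree-Kummer law \eqref{TK} with $q_{ij}=1/Z_j$. Moreover $S_{i,(i)}=Y_i$ for every vertex $i$.
\end{corollary}

\begin{proof}
Induction from the leaves gives $S_{i,(r)}=X_i$. So the first claim follows from Theorem~\ref{rank1} and the result just quoted. Let $j$ be a child of $i$, and suppose that $S_{i,(i)}=Y_i$. Since $S_{j,(i)}=X_j$, we get $S_{i,(j)}=(1-M_j)Y_i$, and then $S_{j,(j)}=X_j(1+S_{i,(j)}/Z_j)=Y_j$.
\end{proof}

\section{An RSK correspondence for the beta polymer}
\label{sec:3}

In this section the environment is deterministic.

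\subsection{Non-colliding walks}
\label{sec:3.1}

Let $p_k(t)\in(0,1)$ for $k,t\ge1$. A walker at site $k$ at time $t-1$ jumps to $k+1$ with probability $p_k(t)$, and otherwise stays at $k$. For $1\le j\le k$, start $j$ independent walkers from the sites $1,\dots,j$ at time $0$. Consider the event that no two of them meet up to time $t$, and that $j-1$ of them are then at the sites $k-j+2,\dots,k$. Let $\sigma_{k,j}(t)$ be the probability that this happens with the remaining walker to the right of $k$. Let $\tau_{k,j}(t)$ be the probability that it happens with the remaining walker to the left of $k-j+2$. Both are positive if $j>k-t$. Put
\begin{equation}\label{defR}
R_{k,j}(t)=\frac{\sigma_{k,j}(t)}{\tau_{k,j}(t)}\quad\mbox{if }j>k-t,\qquad R_{k,j}(t)=0\quad\mbox{otherwise}.
\end{equation}
In particular, $1/(1+R_{k,1}(t))$ is the probability that the walker from $1$ has not passed $k$ at time $t$. In a beta environment this is the partition function of the beta polymer \cite{BC17}.

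The \emph{row} $R_k(t)=(R_{k,1}(t),\dots,R_{k,k}(t))$ belongs to
$$
\W_{k,t}=\{r\in[0,\infty)^k:\ r_j>0\mbox{ if and only if }j>k-t\}.
$$
The set $\W_{0,t}$ consists of the empty vector, and $\W_{k,0}=\{0\}$. We write $dr$ for Lebesgue measure in the non-zero coordinates.

Let $r\in\W_{k,t}$, and let $y$ belong to $\W_{k-1,t}$ or to $\W_{k,t+1}$. We write $r\prec y$ if $r_j<y_j$ whenever $y_j>0$, and we put
$$
\Delta(r,y)=\prod_{j:\,y_j>0}(y_j-r_j).
$$
For $r\prec s\in\W_{k-1,t}$ and $r\prec r'\in\W_{k,t+1}$ define
\begin{equation}\label{uv}
\begin{aligned}
u(r,s)&=\frac1{1+r_1}\prod_{j<k:\;s_j>0}\frac{s_j-r_j}{s_j+r_{j+1}},\\
v(r,r')&=\frac{r_k'-r_k}{1+r_1}\prod_{j<k:\;r_j'>0}\frac{r_j'-r_j}{r_j'+r_{j+1}} .
\end{aligned}
\end{equation}
For $k=0$ we set $v=1$.

\subsection{Local moves}
\label{sec:3.2}

In what follows, an expression containing $D=\infty$ or $s_k=\infty$ is understood as a limit.

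\begin{lemma}\label{toggle}
Let $0<A<B$ and $0<C<D\le\infty$. The equation
\begin{equation}\label{t1}
\frac{D-x'}{x'-C}\cdot\frac{B-x}{B+D}=\frac{x-A}{A+C}
\end{equation}
defines a diffeomorphism $x\mapsto x'$ of $(A,B)$ onto $(C,D)$. It is equivalent to each of the equations
\begin{gather}
\frac{B-A}{B+x'}\cdot\frac{D-x'}{D-C}=\frac{x-A}{x+C},\label{t2}\\
(x+C)(A+x')(B+D)=(A+C)(B+x')(x+D).\label{t3}
\end{gather}
Moreover,
\begin{equation}\label{t4}
\frac{(B-A)\,|dx|}{(x-A)(B-x)}=\frac{(D-C)\,|dx'|}{(x'-C)(D-x')} .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{t1} says that $(D-x')/(x'-C)$ is a positive multiple of $(x-A)/(B-x)$. This gives the first claim and \eqref{t4}. Substitution shows that this M\"obius map sends $A,B,-C,-D$ to $D,C,-B,-A$. Equation \eqref{t2} defines a M\"obius map which agrees with it at $A,B,-C$. Equation \eqref{t3} defines one which agrees with it at $B,-C,-D$.
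\end{proof}

Fix $k\ge1$, $t\ge0$, $r\in\W_{k,t}$ and $s'\in\W_{k-1,t+1}$. Put
$$
m=\max(1,k-t),\qquad b=s'_{m-1},\qquad\mbox{where }s_0'=1 .
$$
Given $p\in(0,1)$ and $s\in\W_{k-1,t}$ with $r\prec s\prec s'$, put $s_k=\infty$ and define $r'\in\W_{k,t+1}$ as follows. Its first non-zero entry is given by
\begin{equation}\label{entry}
\frac1{b+r_m'}=\frac{1-p}{b+r_m}+\frac p{b+s_m}.
\end{equation}
Then, for $j=m,\dots,k-1$ in turn, $r'_{j+1}$ is the value $x'$ of Lemma~\ref{toggle} for
\begin{equation}\label{subst}
x=s_j,\qquad A=r_j',\quad B=s_j',\qquad C=r_{j+1},\quad D=s_{j+1}.
\end{equation}
We call $(s,p)\mapsto r'$ the \emph{local move}.

\begin{proposition}\label{move}
For fixed $r$ and $s'$, the local move is a diffeomorphism of the set $\{(s,p):r\prec s\prec s',\ 0<p<1\}$ onto the set $\{r':r\prec r'\prec s'\}$. It satisfies
\begin{gather}
u(r',s')=(1-p)\,u(r,s),\qquad v(r,r')=\frac p{1-p}\,v(s,s'),\label{weights}\\
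\frac{dp}{p(1-p)}\cdot\frac{ds}{\Delta(r,s)\,\Delta(s,s')}=\frac{dr'}{\Delta(r,r')\,\Delta(r',s')} .\label{jac}
\end{gather}
\end{proposition}

\begin{proof}
The non-zero entries of $s$ are $s_m,\dots,s_{k-1}$, and those of $r'$ are $r_m',\dots,r_k'$. If $m>1$, then $r_m=0$, and $b$ is the first non-zero entry of $s'$.

The move is a sequence of changes of one variable. First, \eqref{entry} replaces $p\in(0,1)$ by $r_m'\in(r_m,s_m)$. Then the $j$th step replaces $s_j\in(r_j',s_j')$ by $r_{j+1}'\in(r_{j+1},s_{j+1})$, leaving the condition $r_j'<s_j'$. This proves the first claim.

Put $\chi_j=(s_j-r_j')/(s_j-r_j)$ and $\phi_j=(s_j-r_j')/(r_j'-r_j)$, so that $\chi_k=1$. From \eqref{entry},
\begin{equation}\label{pformula}
1-p=\chi_m\,\frac{b+r_m}{b+r_m'},\qquad \frac p{1-p}=\frac1{\phi_m}\,\frac{b+s_m}{b+r_m}.
\end{equation}
Equations \eqref{t2} and \eqref{t1} read
$$
\chi_{j+1}\,\frac{s_j'-r_j'}{s_j'+r_{j+1}'}=\chi_j\,\frac{s_j-r_j}{s_j+r_{j+1}},\qquad
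\phi_{j+1}\,\frac{s_j'-s_j}{s_j'+s_{j+1}}=\phi_j\,\frac{r_j'-r_j}{r_j'+r_{j+1}} .
$$

Multiply the first equations over $m\le j<k$. The factors of $u(r',s')/u(r,s)$ with $j\ge m$ then give $\chi_m$. The remaining factor is $(1+r_1)/(1+r_1')$ if $m=1$, and $b/(b+r_m')$ if $m>1$. In both cases it equals $(b+r_m)/(b+r_m')$. So \eqref{pformula} gives the first identity in \eqref{weights}.

If $m<k$, multiply the second equations. Since $s_k=\infty$, we get
$$
(s'_{k-1}-s_{k-1})\prod_{j=m}^{k-2}\frac{s_j'-s_j}{s_j'+s_{j+1}}=\phi_m\,(r_k'-r_k)\prod_{j=m}^{k-1}\frac{r_j'-r_j}{r_j'+r_{j+1}} .
$$
For $m=1$ this says that $(1+s_1)v(s,s')=\phi_1(1+r_1)v(r,r')$. For $m>1$ it says that $v(s,s')(b+s_m)/b=\phi_m v(r,r')$. In both cases \eqref{pformula} gives the second identity in \eqref{weights}. If $m=k$, then $k=1$ or $t=0$, and both $p/(1-p)$ and $v(r,r')/v(s,s')$ equal $(r_k'-r_k)/(b+r_k)$.

Finally, by \eqref{pformula} and \eqref{t4}, the successive changes of variable satisfy
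$$
\frac{dp}{p(1-p)}=\frac{dr_m'}{\chi_m(r_m'-r_m)},\qquad
\frac{(s_j'-r_j')\,ds_j}{\chi_j(s_j-r_j)(s_j'-s_j)}=\frac{dr_{j+1}'}{\chi_{j+1}(r_{j+1}'-r_{j+1})} .
$$
In the product the $\chi_j$ cancel, and we obtain \eqref{jac}. For $m>1$ note that $\Delta(s,s')$ and $\Delta(r',s')$ both contain the further factor $b$.
\end{proof}

The local moves compute the ratios \eqref{defR}. This is the analogue of Greene's theorem for the classical correspondence.

\begin{proposition}\label{greene}
For $k\ge1$ and $t\ge0$, the rows
$$
r=R_k(t),\qquad r'=R_k(t+1),\qquad s=R_{k-1}(t),\qquad s'=R_{k-1}(t+1)
$$
satisfy $r\prec s\prec s'$, and $r'$ is obtained from $(s,p_k(t+1))$ by the local move.
\end{proposition}

\begin{proof}
By Proposition~\ref{move}, the local moves generate an array of rows which satisfies these inequalities, starting from the empty rows at $k=0$ and the zero rows at $t=0$. Each new entry is determined by \eqref{entry} or \eqref{t3}. So it suffices to show that the ratios \eqref{defR} satisfy \eqref{entry} and \eqref{t3}.

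Let $F_{i,l}(t)$ be the probability that the walker from $i$ is at a site $\le l$ at time $t$. The columns $F_l=(F_{i,l})_i$ satisfy $F_0=0$ and
\begin{equation}\label{cut}
F_l(t+1)=(1-p_l(t+1))\,F_l(t)+p_l(t+1)\,F_{l-1}(t).
\end{equation}
By the Karlin--McGregor formula \cite{KM59}, the probability that the walkers do not meet and end at given sites is the corresponding minor of the transition matrix. Subtracting neighbouring columns, we get
\begin{equation}\label{minors}
\tau_{k,j}=\det(F_{i,l}),\qquad \sigma_{k,j}=\det(1-F_{i,l}),\qquad 1\le i\le j,\quad k-j<l\le k .
\end{equation}

\emph{Equation \eqref{entry}.} For $m=1$ it is the first coordinate of \eqref{cut}, because $F_{1,k}=1/(1+R_{k,1})$. For $m>1$ we have $r_m=0$, and the equation is equivalent to $p/r_m'=1/s_m+(1-p)/b$. Put $\zeta(j,n)=1/R_{j+n-1,j}(n)$ and $q(j,n)=p_{j+n-1}(n)$, with $\zeta(0,n)=1$ and $\zeta(j,0)=0$. We have to prove that
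\begin{equation}\label{invbeta}
\zeta(j,n)=\frac1{q(j,n)}\,\zeta(j,n-1)+\frac{1-q(j,n)}{q(j,n)}\,\zeta(j-1,n),
\end{equation}
and then take $j=m$, $n=t+1$.

In the event defining $\sigma_{j+n-1,j}(n)$ every walker jumps at every step. So $\sigma_{j+n-1,j}(n)=\prod_{i\le j,\,l\le n}q(i,l)$. In the event defining $\tau_{j+n-1,j}(n)$ each walker $i\ge2$ pauses exactly once, say at step $t_i$. Walker $1$ pauses for the first time at some step $t_1$, and is unconstrained afterwards. There is no meeting exactly when $t_1\le\dots\le t_j$. Walker $i\ge2$ jumps at step $l$ with probability $q(i,l)$ before its pause, and with probability $q(i-1,l)$ after it. Therefore
$$
\zeta(j,n)=\sum_{1\le t_1\le\dots\le t_j\le t_{j+1}=n}\ \prod_{i=1}^j\frac{1-q(i,t_i)}{\prod_{l=t_i}^{t_{i+1}}q(i,l)} .
$$
Separating the terms with $t_j<n$ from those with $t_j=n$ gives \eqref{invbeta}.

\emph{Equation \eqref{t3}.} Fix $m\le j<k$ and keep the first $j+1$ coordinates of the columns. For the moment let $F_{k-j-1}(t),\dots,F_k(t)$ be generic points of $\R^{j+1}$. Define the points at time $t+1$ by \eqref{cut}, and define $\sigma$ and $\tau$ by \eqref{minors}.

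For $n\in\{j,j+1\}$, project $F_{l-n+1},\dots,F_l$ to the first $n$ coordinates. Their affine hull meets the diagonal of $\R^n$ at one point $(z_{l,n},\dots,z_{l,n})$. The determinant of the $n$ columns, with $z$ subtracted from every entry, is affine in $z$. It equals $\tau_{l,n}$ at $z=0$ and $(-1)^n\sigma_{l,n}$ at $z=1$. Hence
\begin{equation}\label{zR}
\frac{1-z_{l,n}}{z_{l,n}}=(-1)^{n-1}\,\frac{\sigma_{l,n}}{\tau_{l,n}} .
\end{equation}

Consider in $\R^{j+1}$ the plane of points $(z,\dots,z,z+g)$. The affine hull of $F_{l-j+1},\dots,F_l$ meets it at a point $P_l$ with $z=z_{l,j}$. The affine hull of $F_{l-j},\dots,F_l$ meets it along a line $L_l$, which crosses the axis $g=0$ at $z=z_{l,j+1}$. By \eqref{cut},
\begin{align*}
P_{k-1}(t),\ P_k(t+1)&\in L_k(t),\\
P_k(t+1),\ P_{k-1}(t+1)&\in L_k(t+1),\\
P_{k-1}(t+1),\ P_{k-1}(t)&\in L_{k-1}(t).
\end{align*}
These lines are the sides of a triangle, and the axis is a transversal. Label the six values of $z$ like the corresponding entries in \eqref{subst}. The vertices then have $z$-coordinates $z_x,z_A,z_B$, and the three sides cross the axis at $z_C,z_{x'},z_D$. On each side, $z$ minus its value at the crossing is proportional to $g$. This gives the relation of Menelaus,
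$$
(z_x-z_C)(z_A-z_{x'})(z_B-z_D)=(z_A-z_C)(z_B-z_{x'})(z_x-z_D).
$$
Each value occurs once on each side, so the relation is invariant under M\"obius maps. By \eqref{zR}, the map $z\mapsto(-1)^{j-1}(1-z)/z$ turns it into \eqref{t3}.

After clearing the denominators $\tau$ we have a polynomial identity, which therefore holds for the actual columns. For these, all six denominators are positive, with one exception. If $j=k-1$, then $\tau_{k-1,k}=0$ because $F_0=0$, while $\sigma_{k-1,k}=\pm\prod_{l<k}F_{l,l}\ne0$. This is the case $D=\infty$.
\end{proof}

\begin{remark}\label{determines}
If all $\sigma_{k,j}$ and $\tau_{k,j}$ with $j\le k\le N$ are positive, then $R_1,\dots,R_N$ determine the matrix $(F_{i,l})_{i,l\le N}$. Indeed, $F_{i,l}=0$ for $i>l$. By \eqref{minors}, the equation $\sigma_{k,j}-R_{k,j}\tau_{k,j}=0$ is affine in $F_{j,k}$, with slope $-\sigma_{k-1,j-1}-R_{k,j}\tau_{k-1,j-1}<0$, where empty minors equal $1$. So the entries can be found one after another.
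\end{remark}

\subsection{The correspondence}
\label{sec:3.3}

Fix $N,T\ge1$. With the matrix $(p_k(t))_{k\le N,\,t\le T}$ we associate
$$
\mathsf P=\bigl(R_1(T),\dots,R_N(T)\bigr),\qquad \mathsf Q=\bigl(R_N(1),\dots,R_N(T)\bigr).
$$
They play the roles of the two tableaux. Their common row $R_N(T)$ is the \emph{shape}.

\begin{theorem}\label{rsk}
The map $(p_k(t))\mapsto(\mathsf P,\mathsf Q)$ is a birational diffeomorphism of $(0,1)^{N\times T}$ onto the set of all families of rows $R_k(T)\in\W_{k,T}$ and $R_N(t)\in\W_{N,t}$ such that
$$
R_N(1)\prec\dots\prec R_N(T)\prec R_{N-1}(T)\prec\dots\prec R_1(T).
$$
For $k\le N$ and $t\le T$,
\begin{equation}\label{rowcol}
\begin{aligned}
\prod_{n=1}^T(1-p_k(n))&=u\bigl(R_k(T),R_{k-1}(T)\bigr),\\
\prod_{l=1}^N\frac{p_l(t)}{1-p_l(t)}&=v\bigl(R_N(t-1),R_N(t)\bigr).
\end{aligned}
\end{equation}
The measure $\prod_{k,t}dp_k(t)/\{p_k(t)(1-p_k(t))\}$ is mapped to
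\begin{equation}\label{volume}
\prod_{k=2}^N\frac{dR_{k-1}(T)}{\Delta(R_k(T),R_{k-1}(T))}\ \prod_{t=1}^T\frac{dR_N(t)}{\Delta(R_N(t-1),R_N(t))} .
\end{equation}
\end{theorem}

\begin{proof}
Place $R_k(t)$ at the point $(k,t)$. Place $p_k(t)$ in the unit square with corners $(k-1,t-1)$ and $(k,t)$. Consider a lattice path from $(N,0)$ to $(0,T)$ whose steps decrease $k$ or increase $t$. Its variables are the rows on the path and the entries $p_k(t)$ which lie between the path and the corner $(N,T)$. Each step carries the condition $\prec$ and the factor $1/\Delta$. Each entry carries the condition $0<p<1$ and the factor $1/\{p(1-p)\}$.

The path through $(0,0)$ gives the cube $(0,1)^{N\times T}$ with the stated measure. The path through $(N,T)$ gives the pairs $(\mathsf P,\mathsf Q)$ with the measure \eqref{volume}. We pass from the first path to the second by crossing one square at a time. By Propositions~\ref{move} and \ref{greene}, each crossing is a birational diffeomorphism which maps one measure to the next. Finally, \eqref{rowcol} follows from \eqref{weights} by telescoping, since $u=1$ at $t=0$ and $v=1$ at $k=0$.
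\end{proof}

\section{Multivariate Matsumoto--Yor theorem for beta and Kummer laws}
\label{sec:4}

Let the $p_k(t)$ now be independent, with
\begin{equation}\label{env}
p_k(t)\sim\cB(\theta_t,\,a_k-\theta_t),\qquad 0<\theta_t<a_k .
\end{equation}
Put $\beta_t=\prod_{k\le N}\mathrm B(\theta_t,a_k-\theta_t)$, where $\mathrm B$ is the beta function. For $r\in\W_{N,t}$ consider the patterns $r=r^N\prec r^{N-1}\prec\dots\prec r^1$ with $r^k\in\W_{k,t}$. On them define the measure
\begin{equation}\label{Lambda}
\Lambda_t(r,\cdot)=\prod_{k=1}^N\frac{u(r^k,r^{k-1})^{a_k}}{\Delta(r^k,r^{k-1})}\;dr^1\cdots dr^{N-1},
\end{equation}
and let $\Psi_t(r)$ be its total mass. Thus $\Psi_0=1$. For $t\ge N$ we have $\W_{N,t}=(0,\infty)^N$, and neither object depends on $t$. We then write $\Lambda$ and $\Psi$.

\begin{theorem}\label{markov}
In the environment \eqref{env} the following statements hold.
\begin{enumerate}
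\item[(i)] The function $\Psi_t$ is positive, finite and continuous on $\W_{N,t}$.
\item[(ii)] Given $R_N(1),\dots,R_N(t)$, the conditional law of $(R_1(t),\dots,R_N(t))$ is $\Lambda_t(r,\cdot)/\Psi_t(r)$, where $r=R_N(t)$.
\item[(iii)] The sequence $(R_N(t))_{t\ge0}$ is a Markov chain. Its transition density from $r$ at time $t-1$ to $r'\succ r$ at time $t$ is
\begin{equation}\label{kernel}
\frac1{\beta_t}\,\frac{\Psi_t(r')}{\Psi_{t-1}(r)}\,\frac{v(r,r')^{\theta_t}}{\Delta(r,r')} .
\end{equation}
\item[(iv)] The function $\Psi_t$, and hence the law of this chain, is symmetric in $a_1,\dots,a_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The law of $p_k(t)$ is proportional to
$$
\Bigl(\frac p{1-p}\Bigr)^{\theta_t}(1-p)^{a_k}\frac{dp}{p(1-p)}.
$$
So by Theorem~\ref{rsk}, for every $T$ the law of $(\mathsf P,\mathsf Q)$ is
\begin{equation}\label{joint}
\Lambda_T\bigl(R_N(T),d\mathsf P\bigr)\ \prod_{t=1}^T\frac{v(R_N(t-1),R_N(t))^{\theta_t}}{\beta_t\,\Delta(R_N(t-1),R_N(t))}\,dR_N(t).
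\end{equation}
Every $r\in\W_{N,T}$ is the shape of a non-empty open set of arrays $\mathsf Q$. Since \eqref{joint} has mass one, $\Psi_T$ is finite almost everywhere.

In \eqref{Lambda} take the differences $r^{k-1}_j-r^k_j$ as variables of integration. The domain then does not depend on $r$. The integrand is positive, continuous and non-increasing in each coordinate of $r$. Thus $\Psi_T$ is finite everywhere, and it is continuous by dominated convergence. The same argument shows that $\Lambda_T(r,\cdot)$ is weakly continuous in $r$. This proves (i).

Statement (ii) can be read from \eqref{joint}. Integrating out $\mathsf P$ gives the density of $\mathsf Q$. The ratio of these densities for two consecutive horizons is \eqref{kernel}, which proves (iii).

For (iv), let $t\ge1$ and $2\le k\le N$. Fix $r=r^k$ and $q=r^{k-2}$, and write $s=r^{k-1}$. Put $q_0=1$, $q_{k-1}=\infty$ and $m=\max(1,k-t)$. The free variables are $s_j\in(r_j,q_j)$ for $m\le j<k$, and
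$$
u(r,s)=\frac{q_{m-1}}{q_{m-1}+r_m}\prod_{j=m}^{k-1}\frac{s_j-r_j}{s_j+r_{j+1}},\qquad
u(s,q)=q_{m-1}\,\frac{\prod_{j=m}^{k-2}(q_j-s_j)}{\prod_{j=m}^{k-1}(q_{j-1}+s_j)} .
$$
Define $\tilde s_j$ by
$$
\frac{\tilde s_j-r_j}{\tilde s_j+r_{j+1}}=\frac{q_{j-1}+r_j}{q_j+r_{j+1}}\cdot\frac{q_j-s_j}{q_{j-1}+s_j}.
$$
This M\"obius map sends $(r_j,q_j)$ onto itself and exchanges the endpoints. So it is an involution, and $s\mapsto\tilde s$ preserves $ds/\{\Delta(r,s)\Delta(s,q)\}$. Multiplying over $j$ gives $u(r,\tilde s)=u(s,q)$, and therefore also $u(\tilde s,q)=u(r,s)$. Hence this change of variables exchanges $a_{k-1}$ and $a_k$ in \eqref{Lambda}.
\end{proof}

Define $\Theta_T(r)$ as the integral of $\prod_{t\le T}v(r(t-1),r(t))^{\theta_t}/\Delta(r(t-1),r(t))$ over all chains $0=r(0)\prec r(1)\prec\dots\prec r(T)=r$ with $r(t)\in\W_{N,t}$. Formula \eqref{joint} gives the counterpart of the Whittaker measure and of its Cauchy identity.

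\begin{corollary}
The shape $R_N(T)$ has density $\Psi_T\Theta_T/(\beta_1\cdots\beta_T)$. In particular,
$$
\int_{\W_{N,T}}\Psi_T(r)\,\Theta_T(r)\,dr=\prod_{k=1}^N\prod_{t=1}^T\frac{\Gamma(\theta_t)\,\Gamma(a_k-\theta_t)}{\Gamma(a_k)} .
$$
\end{corollary}

For $T\ge N$ the first coordinate of the shape gives the partition function $1/(1+R_{N,1}(T))$ of the beta polymer. For $T\le N$ the first non-zero coordinate is $1/\zeta(N-T+1,T)$, and \eqref{invbeta} is the recursion of the inverse-beta polymer. So both models appear in one correspondence.

\begin{example}
Let $N=2$, $t\ge2$ and $(r_1,r_2)=R_2(t)$. Given the past of $R_2$, the variable $y=R_{1,1}(t)-r_1$ has density proportional to
$$
y^{a_2-1}(y+r_1+r_2)^{-a_2}(y+1+r_1)^{-a_1},\qquad y>0 .
$$
This is a generalized beta law of the second kind, from the top level of the hierarchy in \cite{SU24}. By Euler's integral,
$$
\Psi(r_1,r_2)=\frac{\mathrm B(a_1,a_2)}{(1+r_1)^{a_1+a_2}}\;{}_2F_1\Bigl(a_1,a_2;a_1+a_2;\frac{1-r_2}{1+r_1}\Bigr).
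$$
\end{example}

We now pass to the Kummer level. Keep \eqref{env} for $k\ge2$. Instead of the $p_1(t)$ take independent variables $g(t)\sim\cG(\theta_t,c)$, and put $R_{1,1}(t)=g(1)+\dots+g(t)$. Define the other rows by the local moves, with $s_0'=\infty$ in place of $s_0'=1$. This only changes \eqref{entry} for $m=1$, which becomes $r_1'=(1-p)r_1+ps_1$.

The model describes vessels $2,\dots,N$ connected in series and fed by the inputs $g(t)$. At step $t$, vessel $k$ passes on the fraction $p_k(t)$ of what it held before this step. The total amount which has left it by time $t$ is $R_{k,1}(t)$.

\begin{theorem}\label{kummer}
Statements {\rm(i)--(iii)} of Theorem~\ref{markov} hold for this array after the following changes. Delete the factor $1/(1+r_1)$ in \eqref{uv}, replace the factor with $k=1$ in \eqref{Lambda} by $e^{-cr^1_1}$, and replace $\mathrm B(\theta_t,a_1-\theta_t)$ by $\Gamma(\theta_t)c^{-\theta_t}$. In particular, for $t\ge N$ the conditional density of the rows $1,\dots,N-1$, given the past of the row $N$, is proportional to
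\begin{equation}\label{GTK}
e^{-cR_{1,1}}\prod_{1\le j<k\le N}\frac{(R_{k-1,j}-R_{k,j})^{a_k-1}}{(R_{k-1,j}+R_{k,j+1})^{a_k}}
\end{equation}
on the set where $R_{k-1,j}>R_{k,j}$ for all $j<k$.
\end{theorem}

\begin{proof}
For $k\ge2$, Proposition~\ref{move} holds with the modified $u$ and $v$. Its proof changes only for $m=1$. There \eqref{pformula} becomes $1-p=\chi_1$ and $p/(1-p)=1/\phi_1$, which accounts for the deleted factors.

For $k=1$ the move $r'=r+g$ satisfies $v(r,r')=g$, $e^{-cr'}=e^{-cg}e^{-cr}$ and $dg/g=dr'/\Delta(r,r')$. The law of $g(t)$ is proportional to $g^{\theta_t}e^{-cg}\,dg/g$. The proof of Theorem~\ref{rsk} now gives \eqref{joint} with the stated changes, and (i)--(iii) follow from it as before.
\end{proof}

\begin{example}
Let $N=2$ and $t\ge2$. Put $X=R_{1,1}-R_{2,1}$, which is the content of the vessel, and $Z=R_{2,1}+R_{2,2}$. By \eqref{weights}, the product $M=\prod_{n\le t}(1-p_2(n))$ equals $X/(X+Z)$. So $Z=X(1-M)/M$, as in \eqref{MXZ}. By \eqref{GTK}, the conditional law of $X/Z$ is $\cK(a_2,0,cZ)$. This is the discrete form of Theorem~\ref{rank1} for $\theta_+=\theta_-$.
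\end{example}

Finally we give the version in continuous time, which corresponds to O'Connell's theorem \cite{OC12}. Let $\Pi_1,\dots,\Pi_N$ be independent Poisson processes with intensities $\nu_{a_k}(dp)\,ds$. For each $(s,p)\in\Pi_k$, a walker who is at $k$ just before time $s$ jumps to $k+1$ with probability $p$. Walkers stop at $N+1$. The sum of the marks $p$ over a bounded time interval is finite, so the walk is well defined. Define $\sigma_{k,j}(t)$ and $\tau_{k,j}(t)$ for $j\le k\le N$ as in Section~\ref{sec:3.1}. They are positive for $t>0$, because the times of each $\Pi_k$ are dense. Put $R_{k,j}=\sigma_{k,j}/\tau_{k,j}$.

\begin{theorem}\label{cont}
The process $(R_N(t))_{t>0}$ is a time-homogeneous Markov process on $(0,\infty)^N$. Given its past up to time $t$, the law of $(R_1(t),\dots,R_N(t))$ is $\Lambda(r,\cdot)/\Psi(r)$, where $r=R_N(t)$ and $\Lambda$ is the measure \eqref{Lambda}.
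\end{theorem}

\begin{proof}
For each walker and each point $(s,p)$ toss a coin with success probability $p$. On a bounded time interval there are finitely many successes, and different points have different times. Cut time into pieces of length $\eps$. Let a discrete walker jump from $k$ at step $l$ if one of its coins at site $k$ succeeds during the $l$th piece. This defines a discrete environment. By Lemma~\ref{approx}, on a bounded time interval its law is within total variation $O(\eps)$ of \eqref{env} with $\theta_t=\eps$.

When $\eps$ is smaller than the gaps between the times of successes, the discrete and continuous walkers agree at the grid times and have the same meetings. Hence, for each fixed $t>0$, the discrete quantities $F$, $\sigma$, $\tau$ and $R$ at step $\lfloor t/\eps\rfloor$ converge almost surely to the continuous ones. In particular \eqref{minors} persists.

The kernel $\Lambda(r,\cdot)/\Psi(r)$ does not depend on $\eps$ and is weakly continuous in $r$. So we may test Theorem~\ref{markov}(ii) against bounded continuous functions of the pattern and of finitely many earlier shapes, and let $\eps\to0$. This gives the conditional law.

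The matrix $(F_{i,l}(t))_{i,l\le N}$ is a time-homogeneous Markov process. By \eqref{minors} and Remark~\ref{determines}, it determines the pattern and is determined by it. Its law given the past of $R_N$ is thus a fixed function of $R_N(t)$. The Markov property of $R_N$ follows.
\end{proof}

\section{Concluding remarks}
\label{sec:5}

In the variables $1+(-1)^{j-1}R_{k,j}$, the kernels \eqref{Lambda} and \eqref{kernel} have, up to elementary factors, the algebraic form of the spin Whittaker kernels of \cite{MP22} at spin $1/2$. The domain is different. There the rows interlace, whereas here neighbouring coordinates lie on opposite sides of $1$. We have not developed the spectral theory of the functions $\Psi$. A Plancherel formula for them would give contour integrals for the law of the whole shape.

We have proved direct results only. In the spirit of \cite{PW16}, one may ask which laws of the environment make $\mathsf P$ and $\mathsf Q$ conditionally independent given the shape. It is also natural to ask whether the correspondence has a version with positive definite matrix weights, as the MY theorem does \cite{CD24}.

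\end{document}
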